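\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aff}{aff}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MON}{\mathrm{MON}}
\newcommand{\ONE}{\mathrm{ONE}}

\title{When Are Monotone Partitions Optimal\\ for Spatial Resource Allocation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a platform that informs self-interested resources about demand shocks in order to influence where they reposition. Candogan and Wu proved that a reveal-pool-reveal policy is optimal when one market is shocked, initial prices are equal, no market is depleted, and market sizes change steeply over at most one range of distances. We replace this sufficient condition with exact ones. In their setting, we determine all profiles of market sizes and distances for which a monotone partitional policy is optimal whatever the elasticities and the prior. These profiles can have any number of steep ranges. We then remove all four hypotheses. For any network and any one-dimensional shock, we give necessary and sufficient conditions for the optimality of full revelation, of reveal-pool-reveal, and of monotone partitions under every prior with a given mean. Finally, for multidimensional shocks without depletion, we show that full revelation is always optimal exactly on certain complete and complete bipartite networks.

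\smallskip
\noindent\textbf{\textit{Keywords:}} Information design, repositioning games, monotone partitions, bi-pooling.
\end{abstract}

\section{Introduction}

Ride-sharing, delivery and freight platforms rely on workers who choose where to operate. When demand shifts, the platform cannot order these workers to follow it. It can, however, decide what they learn, for instance through a heat map that assigns a color to each range of demand levels. Policies of this form are called monotone partitional. It is natural to ask when the platform loses nothing by using them.

\cite{CW} posed this question in a network model with linear prices and costly repositioning. Their main theorem concerns a shock to a single node. It assumes that initial prices are equal, that no node runs out of resources, and that market sizes rise or fall steeply with the distance from the shock in at most one transition region. The conclusion is that the platform can pool one interval of states and reveal the rest. This leaves open what happens with several transition regions, and whether any of the hypotheses is needed.

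Our first result, Theorem~\ref{thm:profile}, settles the question in that setting. One transition region turns out to be the exact limit for a single pooling interval, but not for monotone partitions. These are optimal for all elasticities and priors if and only if the network avoids two explicit configurations, one on four nodes and one on three. Networks with arbitrarily many transition regions can qualify, and one pooling interval per region is then enough. When a forbidden configuration is present, monotone partitions can forgo almost the whole value of information design.

Our second result, Theorem~\ref{thm:general}, has no hypothesis on the network. Initial prices may be unbalanced, markets may be depleted, and a one-dimensional shock may hit many nodes. We show that revenue is still piecewise linear in the posterior mean. We then characterize when each of three classes of mechanisms is optimal for all priors with a given mean.

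Our third result, Theorem~\ref{thm:multi}, concerns multidimensional shocks. With a single shock, similar market sizes make full revelation optimal on every network. With several shocks, this guarantee survives only on complete and complete bipartite networks with equal edge costs.

\paragraph{Related literature:}
The closest work is \cite{CW}, whose model we adopt. The slope formula in Proposition~\ref{prop:simple} is theirs, as is the plan of combining it with duality. Earlier, \cite{YIF} studied information design with two locations.

\cite{DM} developed the duality that we use. They showed that monotone partitions are optimal for every prior exactly when the payoff is affine-closed, and our ``bridges'' are a piecewise linear form of the failure of that property. In the spatial model, market balance fixes the prior mean, so some bridges are harmless. Condition (C3) of \cite{CW} identifies some of them, and Theorem~\ref{thm:general} identifies all of them. The decomposition of an optimal mechanism into intervals is standard; see \cite{DM}, \cite{KMS}, \cite{ABSY} and \cite{CS}. \cite{KMZ} relate censorship to S-shaped payoffs, and \cite{KLZ} find the best monotone signal for m-shaped payoffs. \cite{CLTT} bound the ratio between partitional and unrestricted payoffs, whereas Proposition~\ref{prop:loss} compares gains over no information.

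Theorem~\ref{thm:multi} is in the spirit of \cite{GHKK}, who show that series-parallel networks are exactly those on which full revelation is always optimal in single-commodity affine congestion games. Our game, objective and class of networks are different.

\section{Model and preliminaries}\label{sec:model}

\subsection{Networks and agents}

The nodes $V=\{0,\dots,N\}$, with $N\ge1$, form a connected undirected network with positive edge costs. The cheapest path from $i$ to $j$ costs $c_{ij}$. Node $i$ initially holds a mass $m_i\ge0$ of nonatomic agents. If a mass $f_{ij}\ge0$ goes from $i$ to $j$, where $\sum_jf_{ij}=m_i$, then node $j$ ends up with $q_j=\sum_if_{ij}$ agents. Its price is $p_j=s_j-\beta_jq_j$, where $s_j$ is the market size and $\beta_j>0$ is the price elasticity. The platform keeps a share $r\in(0,1)$ of the price, so an agent who goes from $i$ to $j$ earns $(1-r)p_j-c_{ij}$. We write
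\[
\delta_{ij}=\frac{c_{ij}}{1-r},\qquad \delta_i=\delta_{i0},\qquad w_i=\frac1{\beta_i},\qquad \kappa_i=\beta_im_i .
\]
We call $\delta_{ij}$ a \emph{distance}, $w_i$ a \emph{weight} and $\kappa_i$ a \emph{load}.

In a Wardrop equilibrium, $f_{ij}>0$ only if $j$ maximizes $p_j-\delta_{ij}$. An equilibrium exists and its vector $q$ is unique \cite[Proposition~1]{CW}. The platform's equilibrium revenue is $R(s)=r\sum_ip_iq_i$.

\subsection{Platform's design problem}

The vector $s$ is random. The platform commits to a public signal about it. Agents then play the equilibrium at the posterior mean, and the platform earns $R$ evaluated at that mean.

Until Section~\ref{sec:multi} the shock is \emph{one-dimensional}: $s=\bar s+ze$ for fixed vectors $\bar s$ and $e$. The state $z$ lies in a compact interval $S$ and has an absolutely continuous prior $F$ with mean $\mu$. A \emph{single shock} is the case in which $z=s_0$ and the other market sizes are fixed. Writing revenue as $R(z)$, the platform solves
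\[
\max_{G\preceq F}\ \int R\,dG,
\]
where $G\preceq F$ means that $G$ is a mean-preserving contraction of $F$ \citep{GK}.

\begin{definition}
A mechanism is \emph{monotone partitional} if it splits $S$ into finitely many intervals and, on each of them, either reveals the state or announces only the interval. Intervals of the second kind are \emph{pooling intervals}. The mechanism is \emph{reveal-pool-reveal} if it has at most one pooling interval.
\end{definition}

\subsection{Shape of the revenue function}

Revenue is a quadratic expression in $q$ and $s$, but the quadratic terms cancel in equilibrium.

\begin{proposition}\label{prop:pl}
For every network, every initial distribution and every one-dimensional shock, $R$ is continuous and piecewise linear on $S$, with finitely many pieces.
\end{proposition}

We use the following terms for finite sequences. A step from one entry to the next is a \emph{descent} if the value strictly falls, and an \emph{ascent} if it strictly rises. Two descents belong to the same \emph{run} if no ascent separates them, and $L(v)$ is the number of runs of the sequence $v$. A \emph{zigzag} consists of indices $k_1<k_2<k_3<k_4$ with
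\[
\min\{v_{k_1},v_{k_3}\}>\max\{v_{k_2},v_{k_4}\}.
\]
Thus a zigzag crosses some level downward twice. We write $L(R)$ for the number of runs in the sequence of slopes of $R$. A \emph{peak} of $R$ is an interior point of $S$ at which the slope strictly falls.

\section{Single shock with homogeneously balanced markets}\label{sec:single}

This section works under the two assumptions of the main theorem of \cite{CW}. Both are removed in Section~\ref{sec:general}.

\begin{assumption}[Homogeneous balance]\label{as:hom}
Initial expected prices are equal and normalized to zero: $\kappa_0=\mu$ and $\kappa_i=s_i$ for $i\neq0$.
\end{assumption}

\begin{assumption}[No depletion]\label{as:dep}
In equilibrium, $q_i>0$ for all $i\in V$ and all $z\in S$.\footnote{\cite{CW} impose bounds on $S$ in order to obtain this property (their Lemma~1). We assume the property itself.}
\end{assumption}

\subsection{Equilibrium characterization}

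Under Assumption~\ref{as:hom}, loads are expected market sizes. Nodes at the same distance from node $0$ act as one node that has their total weight and their weighted average load. We therefore take $0=\delta_0<\delta_1<\dots<\delta_N$. Set $a_i=\kappa_i+\delta_i$ and $b_i=\kappa_i-\delta_i$, and define the sequence of \emph{adjusted market sizes}
\[
v=(v_{-N},\dots,v_N)=(b_N,\dots,b_1,\kappa_0,a_1,\dots,a_N).
\]
Its two \emph{halves} are $(v_{-N},\dots,v_0)$ and $(v_0,\dots,v_N)$.

\begin{proposition}\label{prop:simple}
Suppose that Assumptions~\ref{as:hom} and~\ref{as:dep} hold. If the price at node $0$ is $p$, then the price at node $i$ is $\tau_i(p)=\sgn(p)(|p|-\delta_i)_+$, and
\begin{equation}\label{eq:param}
\zeta:=w_0(z-\mu)=\sum_iw_i\tau_i(p),\qquad \rho:=\frac Rr=\sum_iw_iv_{\pm i}\tau_i(p),
\end{equation}
where $\pm$ is the sign of $p$. As a function of $\zeta$, the revenue $\rho$ has kinks only where $p=\pm\delta_k$ with $k\ge1$. Its slopes, from left to right, are $\sigma_{-N},\dots,\sigma_N$, where
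\begin{equation}\label{eq:slopes}
\sigma_{\pm k}=\frac{\sum_{i\le k}w_iv_{\pm i}}{\sum_{i\le k}w_i}.
\end{equation}
\end{proposition}

The slopes are thus running averages of $v$, taken outward from its center. In the language of \cite{CW}, two nodes have \emph{similar} market sizes if $|\kappa_i-\kappa_j|\le|\delta_i-\delta_j|$. A descent in the right half of $v$ is a step at which the market size falls faster than this, and a descent in the left half is a step at which it rises faster. The runs of $v$ are therefore the transition regions.

\subsection{Optimal partitional information mechanisms}

The hypothesis of \cite{CW} involves only distances and differences between market sizes. We look for exact conditions of the same kind. A \emph{profile} specifies $(\delta_i,\kappa_i)_{i\in V}$, with the loads given up to a common additive constant. An \emph{instance} of the profile is any choice of this constant, the elasticities, the interval $S$ and the prior that satisfies Assumptions~\ref{as:hom} and~\ref{as:dep}. A class of mechanisms is \emph{sufficient} for the profile if it contains an optimal mechanism in every instance.

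\begin{definition}\label{def:triple}
Nodes $0\le j<k<i\le N$ form a \emph{critical triple} if, for some real $\gamma$, either
\begin{align}
a_k<\gamma<\min\{a_j,b_i\}\quad&\text{and}\quad \frac{\delta_j(\delta_i-\delta_j)}{a_j-\gamma}+\frac{\delta_k(\delta_i-\delta_k)}{\gamma-a_k}<\delta_k-\delta_j,\quad\text{or}\label{eq:trough}\\
\max\{b_j,a_i\}<\gamma<b_k\quad&\text{and}\quad \frac{\delta_j(\delta_i-\delta_j)}{\gamma-b_j}+\frac{\delta_k(\delta_i-\delta_k)}{b_k-\gamma}<\delta_k-\delta_j.\label{eq:crest}
\end{align}
\end{definition}

In \eqref{eq:trough} the middle market is much smaller than the other two. In \eqref{eq:crest} it is much larger.

\begin{theorem}\label{thm:profile}
For every profile:
\begin{enumerate}
\item[(i)] Full revelation is sufficient if and only if $L(v)=0$.
\item[(ii)] Reveal-pool-reveal mechanisms are sufficient if and only if $L(v)\le1$.
\item[(iii)] Monotone partitional mechanisms are sufficient if and only if neither half of $v$ contains a zigzag and there is no critical triple. In that case at most $L(v)$ pooling intervals are needed.
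\end{enumerate}
\end{theorem}

The hypothesis of Theorem~1 in \cite{CW} gives $L(v)\le1$ once the nodes that the shock never reaches are deleted. The ``if'' parts of (i) and (ii) therefore recover their optimality statements. The converses show that, apart from ties, their hypothesis cannot be weakened if one wants a single pooling interval. Part (iii) gives the exact range of monotone partitions, which is strictly larger.

\medskip
\noindent\emph{Proof sketch.} A non-monotone mechanism is needed only when a line touches $R$ from above at two peaks and $R$ dips below the line in between. If both peaks are on the same side of $\mu$, then the slopes on that side contain a zigzag. Running averages do not create zigzags, so the same half of $v$ contains one.

If the peaks are on opposite sides, a zigzag in $v$ is not enough, because the same weights appear on both sides of $\mu$. For a fixed slope $\gamma$, the conditions on the line are linear in the weights. Eliminating the weights leaves \eqref{eq:trough} or \eqref{eq:crest}.

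For the converse, we concentrate the weights on the offending nodes and construct a prior under which every monotone partition falls short. The full proof is in Appendix~\ref{apx:single}.

\medskip
The criterion simplifies in two cases of practical interest. The first covers a shock at the center of a city whose markets shrink toward the periphery.

\begin{corollary}\label{cor:monotone}
Suppose that market sizes are monotone in the distance from node $0$. Monotone partitional mechanisms are sufficient if and only if, for every two consecutive transition regions, the node that starts the first and the node that ends the second have similar market sizes.
\end{corollary}

For example, let market sizes fall by $2$ over a distance of $1$, stay constant over a distance of $3$, and repeat this pattern. Monotone partitions are sufficient for any number of repetitions. A single pooling interval is insufficient as soon as there are two drops.

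\begin{corollary}\label{cor:three}
With three nodes, monotone partitional mechanisms are sufficient if and only if
\[
\min\{\kappa_0,\kappa_2-\delta_2\}-\delta_2\ \le\ \kappa_1\ \le\ \max\{\kappa_0,\kappa_2+\delta_2\}+\delta_2 .
\]
\end{corollary}

Outside this range the loss can be nearly total.

\begin{proposition}\label{prop:loss}
For every $\epsilon>0$ there is a three-node instance in which the optimal mechanism strictly improves on no information, and no monotone partitional mechanism achieves more than a fraction $\epsilon$ of this improvement.
\end{proposition}

\section{Generalized results}\label{sec:general}

\subsection{Arbitrary one-dimensional shocks}

We now fix any network, any initial distribution and any one-dimensional shock. We also fix $S$ and a mean $\mu$ in its interior, and let $\mathcal F_\mu$ be the set of absolutely continuous priors on $S$ with mean $\mu$.

For $x\ne y$, let $g_{xy}$ be the affine function that agrees with $R$ at $x$ and $y$. We say that $x$ \emph{sees} $y$ if $R\le g_{xy}$ between them. It \emph{strictly sees} $y$ if $R<g_{xy}$ at all points strictly between them.

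\begin{definition}\label{def:valley}
A \emph{valley} is a pair of peaks $x<y$ that see each other and have a \emph{low point}, that is, a point $t\in(x,y)$ with $R(t)<g_{xy}(t)$. A valley is a \emph{bridge} if also $R<g_{xy}$ immediately to the left of $x$ and immediately to the right of $y$.

A valley is \emph{exposed} if $\mu$ is a low point, or if there are a low point $t$ and a state $\xi\in S\setminus[x,y]$ such that
\begin{enumerate}
\item[(a)] $\mu$ lies strictly between $\xi$ and $t$;
\item[(b)] $R(\xi)>g_{xy}(\xi)$; and
\item[(c)] $\xi$ sees the nearer of $x$ and $y$.
\end{enumerate}
It is \emph{strictly exposed} if the same holds with ``strictly sees'' in (c).
\end{definition}

\begin{theorem}\label{thm:general}
For every network, initial distribution and one-dimensional shock:
\begin{enumerate}
\item[(i)] Full revelation is optimal for every $F\in\mathcal F_\mu$ if and only if $R$ has no peak.
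\item[(ii)] Some reveal-pool-reveal mechanism is optimal for every $F\in\mathcal F_\mu$ if and only if $R$ has no exposed valley.
\item[(iii)] Some monotone partitional mechanism is optimal for every $F\in\mathcal F_\mu$ if and only if $R$ has no strictly exposed bridge. In that case at most $L(R)$ pooling intervals are needed.
\end{enumerate}
The mechanism may depend on $F$. When a condition fails, the prior that witnesses the failure can be chosen to have a positive density on $S$.
\end{theorem}

Exposure is the role played by the prior mean. Probability placed in a valley away from $\mu$ must be balanced by probability on the other side of $\mu$. If a higher part of $R$ blocks the view from that side, the platform prefers to pool the two groups of states, and the valley does not matter. Each condition is a finite check on the pieces of $R$. No genericity assumption is needed, in contrast to Section~4 of \cite{CW}.

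Theorem~\ref{thm:general} also extends the market-size conditions beyond Assumptions~\ref{as:hom} and~\ref{as:dep}. Consider a single shock, and let $\pi_0=\mu-\kappa_0$ and $\pi_i=s_i-\kappa_i$ be the initial prices. The market is \emph{initially balanced} if $|\pi_i-\pi_j|\le\delta_{ij}$ for all $i,j$. Build $v$ outward from $v_0=\kappa_0$. On the right, list the numbers $\kappa_i+\delta_i$ in increasing order of $\pi_i+\delta_i$. On the left, list the numbers $\kappa_i-\delta_i$ in decreasing order of $\pi_i-\delta_i$. Ties may be broken arbitrarily.

\begin{corollary}\label{cor:balanced}
Consider a single shock in an initially balanced market. Suppose that either Assumption~\ref{as:dep} holds or $\min_i\kappa_i>2\max_i\delta_i$. If $v$ has no zigzag, then for every prior some optimal mechanism is monotone partitional with at most $L(v)$ pooling intervals. In particular, reveal-pool-reveal is optimal if $L(v)\le1$. Under Assumption~\ref{as:hom} and $\min_i\kappa_i>2\max_i\delta_i$, the ``if'' parts of Theorem~\ref{thm:profile} hold for shocks of any size.
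\end{corollary}

Depletion cannot simply be ignored. Take two nodes with unit loads, unit weights, equal initial prices and $\delta_1=4$. As $z$ rises from $\mu$, the slopes of $R/r$ are $1$, $3$ and $2$. Emptying node $1$ therefore creates a peak, although the two markets are identical.

\subsection{Multiple shocks}\label{sec:multi}

We finally let the prior be any distribution on a compact convex set of vectors $s$ at which no node is depleted. Give $\mathbb R^V$ the inner product $\langle p,p'\rangle=\sum_iw_ip_ip'_i$. Let $\Pi$ be the projection onto the polyhedron
\[
K=\{p:\ p_j-p_i\le\delta_{ij}\ \text{for all }i,j\}.
\]
For a nonempty face $\Phi$ of $K$, let $\kappa_\Phi$ be the projection of the load vector $\kappa$ onto $\aff\Phi$. The vector $u=s-\kappa$ lists the prices that would prevail if nobody moved.

\begin{proposition}\label{prop:projection}
If no node is depleted at $s$, then the equilibrium prices are $\Pi u$, and $R(s)=r\psi(u)$, where
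\[
\psi(u)=\langle\kappa+u-\Pi u,\ \Pi u\rangle .
\]
The function $\psi$ is convex on $\mathbb R^V$ if and only if $\kappa_\Phi\in\Phi$ for every nonempty face $\Phi$ of $K$.
\end{proposition}

This criterion leads to the multidimensional counterpart of Theorem~\ref{thm:profile}(i).

\begin{theorem}\label{thm:multi}
Fix the distances $(\delta_{ij})$, and fix the loads up to a common constant. Full revelation is optimal for every value of the constant, all elasticities and all priors as above if and only if one of the following holds for some $d>0$:
\begin{enumerate}
\item[(a)] All distances between distinct nodes equal $d$, and all loads are equal.
\item[(b)] The nodes split into two nonempty sides. Distances are $d$ across sides and $2d$ within a side. Loads are constant on each side, and the two values differ by at most $d$.
\end{enumerate}
The equivalence remains true if priors are required to satisfy $\mathbb E[s]=\kappa$.
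\end{theorem}

For example, three identical markets on a line with unequal edge costs fail the test at every commission rate, although any single shock that causes no depletion should be fully revealed. The reason is that prices compensate agents for their trips, and the platform takes a share of this compensation. A second shock can divert agents from a long trip to a short one, which creates a concave kink in revenue.

Two questions remain open. With unequal initial prices or with depletion, Theorem~\ref{thm:general} is exact for given elasticities, but our elasticity-free condition in Corollary~\ref{cor:balanced} is only sufficient. We also do not describe the optimal multidimensional mechanism when full revelation fails.

\appendix

\section{Equilibrium characterization}\label{apx:eq}

\noindent\emph{Proof of Proposition~\ref{prop:pl}.}
Fix a set $E$ of ordered pairs of nodes. Consider all $(z,f,\lambda)$ such that $z\in S$, $f$ is feasible and vanishes outside $E$, and $\lambda_i\ge p_j-\delta_{ij}$ for all $i,j$, with equality on $E$. Prices are affine in $(z,f)$, so this set is a polyhedron. Its points are equilibria, and every equilibrium arises from some $E$. On this polyhedron,
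\[
\sum_jp_jq_j=\sum_{i,j}f_{ij}(\lambda_i+\delta_{ij})=\sum_im_i\lambda_i+\sum_{i,j}\delta_{ij}f_{ij},
\]
which is linear. Hence the graph of $R$ is a finite union of polyhedra. It follows that $S$ is covered by finitely many closed intervals on each of which $R$ is affine. \hfill$\square$

\medskip
The next lemma treats a single shock with depletion allowed. It follows the approach of Appendix~C in \cite{CW}.

\begin{lemma}\label{lem:eq}
Consider a single shock in an initially balanced market with all $m_i>0$. For a real number $p$ and $i\ne0$, let $\tilde p_i$ be the point of $[p-\delta_i,p+\delta_i]$ nearest to $\pi_i$. Set
\[
p_i=\min\{s_i,\tilde p_i\},\qquad q_i=w_i(s_i-p_i),\qquad q_0=\sum_{i}m_i-\sum_{i\ne0}q_i .
\]
Let $\underline p$ be the value of $p$ at which $q_0=0$. For $p\ge\underline p$, this is the equilibrium at the state $z=p+\beta_0q_0$. For $z\le\underline p$, the revenue is constant. On each linear piece with $p>\underline p$,
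\begin{equation}\label{eq:genslope}
R'(z)=rw_0\,\frac{m_0+\sum_{i\in A}(m_i\pm w_i\delta_i)+\sum_{i\in D}m_i}{w_0+\sum_{i\in A}w_i}.
\end{equation}
Here $\pm$ is the sign of $p-\pi_0$, the set $D$ consists of the empty nodes, and $A$ consists of the nonempty nodes that exchange agents with node $0$.
\end{lemma}

\noindent\emph{Proof.}
Put $\tilde p_0=p_0=p$. By initial balance, $\tilde p_i=\max\{\pi_i,p-\delta_i\}$ for all $i$ if $p\ge\pi_0$, and $\tilde p_i=\min\{\pi_i,p+\delta_i\}$ for all $i$ if $p\le\pi_0$. In both cases $\tilde p_j-\tilde p_i\le\delta_{ij}$, because this property is preserved by maxima and minima.

If $p\ge\pi_0$, send $m_i-q_i$ agents from $i$ to $0$. If $\underline p\le p\le\pi_0$, send $q_i-m_i$ agents from $0$ to $i$. In units of $1-r$, every agent from $i$ then earns $\tilde p_i$. Going to any node $j$ yields $p_j-\delta_{ij}\le\tilde p_j-\delta_{ij}\le\tilde p_i$, so this is an equilibrium. The map $p\mapsto z$ is continuous, strictly increasing and onto $[\underline p,\infty)$. For $z<\underline p$, node $0$ is empty and less attractive than at $\underline p$, so the same flows remain an equilibrium.

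For $i\in A$ we have $p_i=p\mp\delta_i$ and $dq_i/dp=-w_i$. Up to a constant on each piece,
\[
\frac Rr=p\Big(m_0+\sum_{i\in A\cup D}m_i\Big)\mp\sum_{i\in A}\delta_iq_i .
\]
Also $w_0\,dz/dp=w_0+\sum_{i\in A}w_i$. These two facts give \eqref{eq:genslope}. \hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:simple}.}
Lemma~\ref{lem:eq} with $\pi=0$ and no depletion gives $p_i=\tau_i(p)$. It also gives $q_i=m_i-w_i\tau_i$ for $i\ne0$ and $q_0=m_0+\sum_{i\ne0}w_i\tau_i$. Substituting into $z=p+\beta_0q_0$ yields the formula for $\zeta$. Next,
\[
\sum_ip_iq_i=\sum_iw_i\tau_i\,(\kappa_i+p-\tau_i),
\]
and $p-\tau_i=\pm\delta_i$ whenever $\tau_i\ne0$. This proves \eqref{eq:param}, and differentiation gives \eqref{eq:slopes}. \hfill$\square$

\section{Proof of Theorem~\ref{thm:general}}\label{apx:general}

The argument applies to any continuous piecewise linear function $R$ with finitely many pieces.

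For part (i), if there is no peak, then $R$ is convex and Jensen's inequality applies. If there is a peak and the prior has a positive density, then pooling a small interval whose mean is the peak strictly improves on full revelation. We turn to parts (ii) and (iii).

\subsection{Sufficiency}

\begin{lemma}[\cite{DM}; \cite{DK}]\label{lem:dual}
Let $S$ be the convex hull of the support of $F$, and let $R$ be Lipschitz on $S$. There are $G\preceq F$ and a continuous convex function $\nu\ge R$ on $S$ such that $\int R\,dG=\int\nu\,dF$.
\end{lemma}

Fix $F\in\mathcal F_\mu$ and shrink $S$ to the convex hull of its support. This creates no new exposed valley or strictly exposed bridge. Take $G$ and $\nu$ from Lemma~\ref{lem:dual}. Every $G'\preceq F$ satisfies
\[
\int R\,dG'\le\int\nu\,dG'\le\int\nu\,dF,
\]
with equalities for $G'=G$. So $G$ is optimal and is concentrated on \emph{contact points}, where $R=\nu$. By convexity of $\nu$, any two contact points see each other. They do so strictly if $\nu$ is not affine between them.

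\medskip
\noindent\emph{Blocks.}
A \emph{block} is a maximal nondegenerate interval on which $\nu$ is affine. Let $\Delta(z)=\int_{\inf S}^z(F-G)$, which is nonnegative and vanishes at both ends of $S$. Since
\[
0=\int\nu\,d(F-G)=\int\Delta\,d\nu',
\]
the function $\Delta$ vanishes outside the interiors of the blocks. A zero $z$ of $\Delta$ is a minimum and $F$ is continuous, so $G(z-)=G(z)=F(z)$ there. It follows that $F$ and $G$ coincide outside the interiors of the blocks and give each block the same mass. On a block $I$ of positive mass, the conditional distributions satisfy $G_I\preceq F_I$, and $G_I$ has no atom at the ends of $I$.

Call a block \emph{active} if it has positive mass and $R\ne\nu$ somewhere on it. Outside the active blocks, $R=\nu$ holds $F$-almost everywhere. An active block has an interior contact point. The maximal interval of contact points around it has an endpoint in the interior of the block, and this endpoint is a peak. Hence there are finitely many active blocks.

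Suppose that each active block can be split into intervals whose conditional means are contact points. Pooling these intervals and revealing all other states then earns $\int\nu\,dF$, which is optimal.

\medskip
\noindent\emph{Blocks that cannot be pooled whole.}
Let $I=[A,B]$ be active, let $t$ be its conditional mean, and let $g$ be the affine function that equals $\nu$ on $I$. If $t$ is a contact point, we pool $I$. Suppose that it is not. Let $x_0<t<y_0$ be the nearest contact points. They lie in $(A,B)$ because $G_I$ has mean $t$ and no atom at $A$ or $B$. So they form a valley with low point $t$. Let $[x,x_0]$ and $[y_0,y]$ be the maximal intervals of contact points in $I$ that contain them.

Suppose that $t\ne\mu$, say $t>\mu$. The mass of $G$ outside $I$ then has mean below $\mu$, so there is a contact point $\xi<\min\{\mu,A\}$. Maximality of $I$ gives $R(\xi)>g(\xi)$, and $\xi$ strictly sees every contact point in $(A,B]$. Whether or not $t=\mu$, we conclude:
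\begin{enumerate}
\item[(B1)] $(x_0,y_0)$ is an exposed valley.
\item[(B2)] If $A<x$ and $y<B$, then $(x,y)$ is a strictly exposed bridge.
\end{enumerate}

\noindent\emph{Part (iii).}
If there is no strictly exposed bridge, then (B2) gives $x=A$ or $y=B$. By symmetry take $x=A$. Let $\alpha=G_I([A,x_0])\in(0,1)$, and cut $I$ at the $\alpha$-quantile of $F_I$. Since $G_I\preceq F_I$, the lower part has mean at most $x_0$ and the upper part has mean at least $y_0$. Lower the cut until the upper mean equals $y_0$, which is possible because $t<y_0$. The lower mean stays in $[A,x_0]$. Both means are now contact points, so an optimal monotone partition exists.

To count its pooling intervals, select an interior contact peak from each active block that is pooled whole, and select $x_0$ and $y_0$ from each block that is split. Any two selected peaks form a valley, so the slope of $R$ rises somewhere between them. They therefore belong to different runs, and there are at most $L(R)$ of them.

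\medskip
\noindent\emph{Part (ii).}
If there is no exposed valley, then by (B1) every active block can be pooled whole. Suppose that two blocks are active, and pick interior contact peaks $x<y$, one in each. Then $R\le\nu<g_{xy}$ on $(x,y)$, so $(x,y)$ is a valley and all of its interior points are low.

If $x<\mu<y$, this valley is exposed. Otherwise, say $\mu\le x$. Since $G$ is not a point mass, there is a contact point $\xi<\mu$. It sees $x$, and convexity gives $R(\xi)=\nu(\xi)>g_{xy}(\xi)$. The valley is again exposed. This contradiction shows that at most one block is active.

\subsection{Necessity}

It is convenient to allow priors with atoms. Write the state as $Q(U)$, where $Q$ is the quantile function and $U$ is uniform on $[0,1]$. Let $\OPT$ be the optimal revenue over all signals about $U$. Let $\MON$ be the optimal revenue over finite partitions of $[0,1]$ into intervals, each pooled or revealed. Let $\ONE$ be the same with at most one pooled interval. For an atomless prior, these are the values of our three classes of mechanisms.

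\begin{lemma}\label{lem:cont}
The values $\MON$ and $\ONE$ are attained. All three values are continuous in $Q$ for the $L^1$ norm and in $R$ for the uniform norm. A strict gap between them under some prior with mean $\mu$ therefore persists under a prior in $\mathcal F_\mu$ with a positive density.
\end{lemma}

\noindent\emph{Proof.}
Under a partition, the posterior mean is nondecreasing in $U$. The quantiles whose posterior means lie in a given linear piece of $R$ thus form an interval, and pooling this interval leaves revenue unchanged. So $\MON$, like $\ONE$, is the maximum of a continuous function of boundedly many cutoffs.

For a fixed signal about $U$, replacing $Q$ by $Q'$ changes the posterior mean by at most $\|Q-Q'\|_1$ in expectation. Since $R$ is Lipschitz, the values are continuous in $Q$. Continuity in $R$ is immediate. Finally, $\mu$ is interior to $S$, so priors with a positive density and mean $\mu$ are dense among all priors with mean $\mu$. \hfill$\square$

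\medskip
Let $(x,y)$ be an exposed valley, write $g=g_{xy}$, and take $t$ and $\xi$ from Definition~\ref{def:valley}. By symmetry assume that $\xi<x$, so that $\xi<\mu<t$. If $\mu$ itself is a low point, set $t=\mu$ and omit $\xi$ in what follows.

\medskip
\noindent\emph{Part (iii).}
Suppose that the valley is a strictly exposed bridge. For small $\epsilon>0$, take the prior with mean $\mu$ that has atoms at $\xi$, $x-\epsilon$ and $y+\epsilon$, where the last two have conditional mean $t$. Let $\nu$ equal $g$ on $[x-\epsilon,y+\epsilon]$. On $[\xi,x-\epsilon]$, let it be affine with $\nu(\xi)=R(\xi)$. Then $\nu$ is convex, and it is not affine because $R(\xi)>g(\xi)$.

We claim that $\nu>R$ on $(\xi,x)$ when $\epsilon$ is small. Fix $\eta\in(0,x-\xi)$ such that $R<g$ on $[x-\eta,x)$. On this interval $\nu\ge g>R$. On $[\xi,x-\eta]$, the function $\nu$ is affine and tends to $g_{\xi x}$ as $\epsilon\to0$. By strict visibility, it eventually exceeds $R$ at $x-\eta$ and at each of the finitely many kinks in $(\xi,x-\eta)$. The claim follows. We also have $\nu\ge R$ on $[x,y]$ and $\nu>R$ on $(y,y+\epsilon]$.

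Revealing $\xi$ and contracting the other two atoms to $x$ and $y$ earns $\int\nu\,dF$, so this is $\OPT$. Suppose that a partition earns as much. By Jensen's inequality, each cell of positive mass must have a mean at which $R=\nu$, and $\nu$ must be affine on the convex hull of its states. Hence a cell that meets one of the atoms $x-\epsilon$ and $y+\epsilon$ must meet both and must miss $\xi$. Only one interval of quantiles can meet both atoms. That cell therefore consists of the two atoms and has mean $t$. But $R(t)<\nu(t)$, so $\MON<\OPT$.

\medskip
\noindent\emph{Part (ii).}
Let $F_0$ have mean $\mu$ and atoms at $\xi$, $x$ and $y$, where the last two have conditional mean $t$. Let $\nu$ interpolate $R$ linearly between these points. Then $\nu\ge R$, and $\nu$ is convex with a strict kink at $x$.

Consider a mechanism whose only pooled interval contains both atoms $x$ and $y$. If the pool contains mass from $\xi$, Jensen's inequality is strict. If it does not, its mean is $t$, where $R<\nu$. In both cases the mechanism earns less than full revelation, which earns $\int\nu\,dF_0$.

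Now take priors $F_\epsilon\to F_0$ with mean $\mu$ and atoms at $\xi$, $x\pm\epsilon$ and $y\pm\epsilon$. Let the masses at $x-\epsilon$ and $y+\epsilon$ be positive but tend to zero. Since $x$ is a peak, an optimal mechanism cannot reveal positive mass at both $x-\epsilon$ and $x+\epsilon$, as merging equal small amounts would raise revenue. The same holds at $y$. An optimal mechanism with one pooled interval must therefore pool all of the atoms $x+\epsilon$ and $y-\epsilon$.

If such a mechanism existed along a sequence $\epsilon\to0$, a limit of its cutoffs would be optimal for $F_0$ by Lemma~\ref{lem:cont}. This contradicts the preceding paragraph. Hence $\ONE<\OPT$ for small $\epsilon$.

In both parts, Lemma~\ref{lem:cont} supplies a prior with a positive density. \hfill$\square$

\section{Proofs of statements in Section~\ref{sec:single}}\label{apx:single}

We begin with an elementary case of the variation-diminishing property \citep{Karlin}.

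\begin{lemma}\label{lem:avg}
Let $\sigma$ be the sequence of running averages of $v$, taken outward from $v_0$ with positive weights $\omega_j$. Then $L(\sigma)\le L(v)$. If $\sigma$, or one of its halves, contains a zigzag, then so does $v$, or the same half of $v$.
\end{lemma}

\noindent\emph{Proof.}
Suppose that the partial sums of a sequence have strictly alternating signs at indices $k_1<k_2<\cdots$. Then the sequence itself has the same signs at some indices $j_1\le k_1<j_2\le k_2<\cdots$. We apply this fact on each side of the center.

For $k\ge1$, the sign of $\sigma_k-\sigma_{k-1}$ is that of
\[
\sum_{j=0}^{k-1}\omega_j(v_k-v_j)=\sum_{i=1}^k(\omega_0+\dots+\omega_{i-1})(v_i-v_{i-1}),
\]
and the left side is symmetric. Every alternating pattern of descents and ascents in $\sigma$ thus occurs in $v$, which gives $L(\sigma)\le L(v)$.

Next, the sign of $\sigma_k-\gamma$ is that of the partial sum of $\omega_j(v_j-\gamma)$ from $0$ to $k$. So a zigzag around the level $\gamma$ carries over to $v$. If it uses both sides, its two innermost terms have opposite signs, so they are not both matched to the index $0$. \hfill$\square$

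\medskip
\noindent\emph{Proof of Theorem~\ref{thm:profile}.}
We use the coordinates $(\zeta,\rho)$ of \eqref{eq:param}, in which the prior mean is $0$. Adding a constant to all loads adds a linear function to $\rho$, which affects nothing. Replacing $\kappa$ by $-\kappa$ replaces $v_k$ by $-v_{-k}$ and $\rho(\zeta)$ by $\rho(-\zeta)$. This symmetry exchanges the two halves of $v$, and it exchanges \eqref{eq:trough} with \eqref{eq:crest}.

For a slope $\gamma$, define
\[
H(p)=\rho-\gamma\zeta=\sum_kw_k(v_{\pm k}-\gamma)\tau_k(p),\qquad\text{so that}\qquad H'(p)=\sum_{k:\,\delta_k<|p|}w_k(v_{\pm k}-\gamma).
\]
Write $\alpha_k=a_k-\gamma$, so that $b_k-\gamma=\alpha_k-2\delta_k$. Given $l<i$, set $c=(\delta_l+\delta_i)/2$ and, when $\alpha_k\ne0$,
\[
\phi_k=\delta_k+\frac{\delta_k(\delta_i-\delta_k)}{\alpha_k}.
\]
A node $k\le l$ with $\alpha_k\neq0$ contributes to $H(\delta_l)-H(-\delta_i)$ the amount
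\begin{equation}\label{eq:contrib}
w_k\big[\alpha_k(\delta_l-\delta_k)+(\alpha_k-2\delta_k)(\delta_i-\delta_k)\big]=2w_k\alpha_k(c-\phi_k).
\end{equation}
If $\alpha_k=0$, its contribution is nonpositive. When $\alpha_j>0>\alpha_k$, the inequality $\phi_j<\phi_k$ is exactly the second inequality in \eqref{eq:trough}.

\medskip
\noindent\emph{Step 1: sufficiency.}
Lemma~\ref{lem:avg} gives $L(R)\le L(v)$. If $L(v)=0$, there is no peak. If $L(v)\le1$, there is no valley, because the two peaks of a valley lie in different runs. Theorem~\ref{thm:general} then gives the ``if'' parts of (i) and (ii). For (iii), it is enough to show that a bridge produces a zigzag in one half of $v$ or a critical triple.

Take a bridge with slope $\gamma$. The slope of $\rho$ is above $\gamma$ just before the bridge. Inside it, the slope is somewhere below $\gamma$ and later above. Just after the bridge it is below $\gamma$. If both peaks are on the same side of $0$, this is a zigzag in one half of $\sigma$, and hence of $v$.

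Otherwise the peaks are at prices $-\delta_i$ and $\delta_l$, with $i,l\ge1$. The derivative $H'$ is positive just left of $-\delta_i$ and nonpositive just right of it, so $b_i>\gamma$. In the same way $a_l<\gamma$. Thus $i\ne l$, and by symmetry we take $l<i$. Since $H'<0$ just right of $\delta_l$,
\begin{equation}\label{eq:neg}
\sum_{k\le l}w_k\alpha_k<0 .
\end{equation}
Replace $i$ by the smallest index above $l$ with $b_i>\gamma$. The price $-\delta_i$ still lies in the bridge, so $H(\delta_l)-H(-\delta_i)\ge0$. A node $k$ with $l<k<i$ contributes $w_k(b_k-\gamma)(\delta_i-\delta_k)\le0$ to this difference, and nodes $k\ge i$ contribute nothing. By \eqref{eq:contrib},
\begin{equation}\label{eq:pos}
\sum_{k\le l,\ \alpha_k\ne0}w_k\alpha_k(c-\phi_k)\ge0 .
\end{equation}

Let $\phi^*$ be the largest $\phi_k$ among the nodes $k\le l$ with $\alpha_k<0$. Then $\phi^*\le\delta_l<c$. Suppose that $\phi_j\ge\phi^*$ for every $j\le l$ with $\alpha_j>0$. Each term of \eqref{eq:pos} is then at most $w_k\alpha_k(c-\phi^*)$, so the sum is negative by \eqref{eq:neg}. This is a contradiction. Hence there are $j,k\le l$ with $\alpha_j>0>\alpha_k$ and $\phi_j<\phi_k$. As $\delta_j\le\phi_j<\phi_k\le\delta_k$, we have $j<k$. So $(j,k,i)$ satisfies \eqref{eq:trough}.

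\medskip
\noindent\emph{Step 2: a reduction for necessity.}
The formulas \eqref{eq:param} define a piecewise linear function $\rho(\zeta)$ on $\mathbb R$ for every nonzero vector $w\ge0$, even if $w_0=0$. On compact sets, this function depends continuously on $w$ in the uniform norm.

Suppose that for some such $w$ a condition of Theorem~\ref{thm:general} fails on an interval containing $0$ in its interior. Then some absolutely continuous prior for $\zeta$ with mean $0$ gives a strict gap between the class in question and $\OPT$. The gap persists for nearby strictly positive weights, by Lemma~\ref{lem:cont}. Fix such weights and add a large constant to all loads. Prices remain bounded, so no node is depleted, and we obtain an instance of the profile. We may therefore give zero weight to any nodes we wish.

\medskip
\noindent\emph{Step 3: descents.}
Take $w_k=\theta^k$ with $\theta\to\infty$. Then $\sigma\to v$, so every descent of $v$ becomes a peak. This proves necessity in (i).

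Suppose that both halves of $v$ contain a descent, and let $x<0<y$ be the peaks nearest to $0$. Then $\rho$ is convex on $[x,y]$. Since $\sigma_{-1}<\sigma_1$, the slope rises at one of the two kinks next to $0$. So $\rho$ is not affine on $[x,y]$, and $0$ is a low point. The valley $(x,y)$ is exposed.

\medskip
\noindent\emph{Step 4: four nodes on one side.}
Take $0\le k_1<k_2<k_3<k_4$ with $a_{k_1}>a_{k_2}<a_{k_3}>a_{k_4}$, and give positive weight only to these nodes. On $\zeta>0$, the function $\rho$ has four slopes $\sigma^{(1)}=a_{k_1},\sigma^{(2)},\sigma^{(3)},\sigma^{(4)}$. Let $x$ and $y$ be the first and third kinks on this side. Let $g=g_{xy}$, with slope $\gamma$. Suppose that
\begin{equation}\label{eq:four}
\sigma^{(1)}>\sigma^{(2)}<\sigma^{(3)}\qquad\text{and}\qquad\gamma>\sigma^{(4)} .
\end{equation}
Then $(x,y)$ is a valley. We claim that it is exposed, and that it is a strictly exposed bridge if $\sigma^{(1)}>\gamma$.

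If $\sigma^{(1)}<\gamma$, take $\xi$ slightly below $0$. The slope there is $b_{k_1}\le a_{k_1}$, so $\rho$ is convex on $[\xi,x]$ with slopes below $\gamma$. Thus $\xi$ sees $x$ and $\rho(\xi)>g(\xi)$.

If $\sigma^{(1)}\ge\gamma$, then $\rho\le g$ on $[0,x]$. The leftmost slope of $\rho$ is less than $\sigma^{(4)}<\gamma$, so $\rho>g$ far to the left. Let $\xi_0=\sup\{\zeta<0:\rho(\zeta)>g(\zeta)\}$, and take $\xi$ slightly below $\xi_0$. Then $\rho(\xi)>g(\xi)$. Moreover $g_{\xi x}>g\ge\rho$ on $[\xi_0,x)$, and $\rho$ is affine on $[\xi,\xi_0]$. So $\xi$ strictly sees $x$. This proves the claim.

To finish (ii), suppose that $L(v)\ge2$. By Step~3 and symmetry, we may assume that all descents lie in the right half, so four such nodes exist. Give them weights $1,\theta,\theta^2,\theta^3$. As $\theta\to\infty$, each $\sigma^{(n)}$ tends to $a_{k_n}$. The third piece becomes much longer than the second, so $\gamma\to a_{k_3}$. Hence \eqref{eq:four} holds for large $\theta$.

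Now suppose that the four nodes form a zigzag. Choose $\gamma_2<\gamma_3$ strictly between $\max\{a_{k_2},a_{k_4}\}$ and $\min\{a_{k_1},a_{k_3}\}$. Choose the weights one after another so that $\sigma^{(2)}=\gamma_2$, $\sigma^{(3)}=\gamma_3$ and $\sigma^{(4)}<\gamma_2$. Then $\gamma_2<\gamma<\gamma_3<\sigma^{(1)}$, and we obtain a strictly exposed bridge.

\medskip
\noindent\emph{Step 5: critical triples.}
Let $(j,k,i)$ and $\gamma$ satisfy \eqref{eq:trough}, and use the notation of \eqref{eq:contrib} with $l=k$. Then $\phi_j<\phi_k<c$. Give positive weight only to these three nodes, with
\[
w_j\alpha_j=c-\phi_k,\qquad w_k\alpha_k=-(c-\phi_j).
\]
By \eqref{eq:contrib}, $H(\delta_k)=H(-\delta_i)$. Just right of $\delta_k$ we have $H'=\phi_j-\phi_k<0$. Since $b_i>\gamma$, a large $w_i$ makes $H'>0$ just left of $-\delta_i$.

Between these two prices, the slopes of $\rho$ are first a weighted average of $b_k$ and $b_j$, then $b_j$, and then $a_j$. We have $b_k<b_j\le a_j$, because $a_k<a_j$ and $\delta_k>\delta_j$. So $\rho$ is convex and not affine there. We have obtained a bridge with low point $0$, which is strictly exposed. Together with Step~4 and symmetry, this proves necessity in (iii). \hfill$\square$

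\medskip
\noindent\emph{Proof of Corollary~\ref{cor:monotone}.}
By symmetry, let market sizes be nonincreasing. Then $b_k$ strictly decreases in $k$, so the left half of $v$ has no descent. There is no critical triple, because \eqref{eq:trough} needs $b_i>a_k$ and \eqref{eq:crest} needs $b_k>b_j$.

Consider two consecutive runs in the right half, the first starting at node $j$ and the second ending at node $k$. If $a_j>a_k$, the four endpoints of the two runs form a zigzag. If $a_j\le a_k$ for all consecutive runs, then each run lies weakly above all earlier ones, and no level is crossed downward twice. Finally, $a_j\le a_k$ says that $0\le\kappa_j-\kappa_k\le\delta_k-\delta_j$. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:three}.}
Each half of $v$ has three entries, so it contains no zigzag. For the triple $(0,1,2)$, condition \eqref{eq:trough} reads $\kappa_1+\delta_2<\gamma<\min\{\kappa_0,b_2\}$. Condition \eqref{eq:crest} reads $\max\{\kappa_0,a_2\}<\gamma<\kappa_1-\delta_2$. \hfill$\square$

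\medskip
\noindent\emph{Proof of Proposition~\ref{prop:loss}.}
Take $w=(1,1,2)$, $(\delta_1,\delta_2)=(1,3/2)$ and $\kappa=(3\Lambda,\Lambda,6\Lambda)$, with $\zeta\in[-3,2]$. No node is depleted when $\Lambda$ is large. The kinks are at $\zeta=\pm1,\pm2$, and \eqref{eq:slopes} gives
\[
\sigma_0=3\Lambda,\qquad\sigma_{\pm1}=2\Lambda\pm\tfrac12,\qquad\sigma_{\pm2}=4\Lambda\pm1 .
\]
As $\Lambda\to\infty$, the function $(\rho-3\Lambda\zeta)/\Lambda$ converges uniformly to the piecewise linear function $h$ with
\[
h(-3)=0,\qquad h(-2)=1,\qquad h(-1)=h(1)=0,\qquad h(2)=-1 .
\]

Consider the payoff $h$ and the prior with mean $0$ supported on $\{-3,2\}$. No information earns $0$. Contracting the prior to $\{-2,1\}$ earns $1/3$. A monotone partition has at most one posterior mean $t$ other than $-3$ and $2$. For every $t\in[-3,2]$ we have $h(t)=\lambda t$ for some $\lambda\in[-1/2,0]$. The line $\lambda\zeta$ lies weakly above $h$ at $-3$ and at $2$, so the partition earns at most $0$. Thus $\MON=0$ and $\OPT\ge1/3$. By Lemma~\ref{lem:cont}, the proposition follows on smoothing the prior and taking $\Lambda$ large. \hfill$\square$

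\section{Remaining proofs of statements in Section~\ref{sec:general}}\label{apx:multi}

\noindent\emph{Proof of Corollary~\ref{cor:balanced}.}
In the range where no node is empty, \eqref{eq:genslope} shows that the slopes of $R/(rw_0)$ form a subsequence of the running averages of $v$. A bridge gives a zigzag in the slopes, as in Step~1 above. Under Assumption~\ref{as:dep}, the result therefore follows from Lemma~\ref{lem:avg} and Theorem~\ref{thm:general}.

Now let $\min_i\kappa_i>2\max_i\delta_i$. Node $j$ starts sending agents at the price $\pi_j+\delta_j\le\pi_0+2\delta_j$. Node $i$ empties at the price $\pi_i+\kappa_i+\delta_i\ge\pi_0+\kappa_i$. So all nodes start sending before any of them empties.

For $p>\pi_0$, the fraction in \eqref{eq:genslope} is at least $\min_i\kappa_i$. When node $j$ empties, its numerator falls by $w_j\delta_j$ and its denominator by $w_j$. As $\delta_j<\min_i\kappa_i$, the fraction rises. For $\underline p<p<\pi_0$ all slopes are positive, while the slope is zero once node $0$ is empty.

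Depletion thus only adds ascents at the two ends of the sequence of slopes. Every peak, together with its two adjacent pieces, lies in the range where no node is empty. The preceding argument applies unchanged, and so does Step~1 under Assumption~\ref{as:hom}. \hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:projection}.}
Every node $i$ holds some agent, and this agent does not prefer any node $j$. The triangle inequality then gives $p_j-p_i\le\delta_{ij}$, so $p\in K$. If $f_{ij}>0$, then also $p_j-\delta_{ij}\ge p_i$, so equality holds. Since $q_i-m_i=w_i(u_i-p_i)$, every $p'\in K$ satisfies
\[
\langle u-p,\,p'-p\rangle=\sum_{i,j}f_{ij}\big[(p'_j-p'_i)-(p_j-p_i)\big]\le0 .
\]
Hence $p=\Pi u$, and $\sum_ip_iq_i=\psi(u)$.

Let $N_\Phi$ be the normal cone of a face $\Phi$. The polyhedra $\Omega_\Phi=\Phi+N_\Phi$ have full dimension and tile $\mathbb R^V$; they form the normal manifold of \cite{Rob}. For $u\in\Omega_\Phi$, both $u-\Pi u$ and $\kappa-\kappa_\Phi$ are orthogonal to $\Pi u-\kappa_\Phi$. Therefore
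\[
\psi(u)=\langle\kappa_\Phi,u\rangle+\langle\kappa-\kappa_\Phi,\kappa_\Phi\rangle .
\]
So $\psi$ is continuous and piecewise affine, with gradient $\kappa_\Phi$ on $\Omega_\Phi$. Such a function is convex exactly when it is convex across every wall of codimension one.

We have $\Omega_\Phi\cap\Omega_{\Phi'}=(\Phi\cap\Phi')+N_{\Phi''}$, where $\Phi''$ is the smallest face containing both $\Phi$ and $\Phi'$. Counting dimensions, this is a wall exactly when one of the two faces is a facet of the other. Let $\Phi'$ be a facet of $\Phi$. Let $n$ be its outer unit normal within $\aff\Phi$, and let $p'\in\Phi'$. The vector $n$ is normal to the wall and points out of $\Omega_\Phi$. The gradient jumps by
\[
\kappa_{\Phi'}-\kappa_\Phi=-\langle n,\kappa_\Phi-p'\rangle\,n .
\]
So $\psi$ is convex across this wall exactly when $\kappa_\Phi$ satisfies the inequality that defines the facet $\Phi'$. This holds for all facets of $\Phi$ exactly when $\kappa_\Phi\in\Phi$. \hfill$\square$

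\medskip
\noindent\emph{Proof of Theorem~\ref{thm:multi}.}
Adding a constant to all loads adds a linear function to $\psi$. If $\psi$ is convex, then full revelation is optimal by Jensen's inequality.

Conversely, suppose that $\psi$ is not convex, and take $u,u'$ with $\psi((u+u')/2)>(\psi(u)+\psi(u'))/2$. The uniform prior on $u,u',-u,-u'$ satisfies $\mathbb E[s]=\kappa$, and pooling $u$ with $u'$ improves on full revelation. For a large constant, no node is depleted on the convex hull of these points. Indeed, suppose that node $i$ is empty at some point $\hat u$ of the hull. Follow moving agents from $i$, along which prices strictly rise, to a node $j$ that nobody leaves. Then $\hat u_j\ge p_j>p_i=\hat u_i+\kappa_i$, which is impossible when the loads are large.

It remains to determine when $\psi$ is convex for all weights.

\medskip
\noindent\emph{Sufficiency.}
In cases (a) and (b), $K$ is defined by the inequalities $p_j-p_i\le d$ for the \emph{edges}, that is, the pairs at distance $d$. Fix a face $\Phi$. The edges that are tight on all of $\Phi$ split $V$ into connected components. For any $p\in\Phi$, the vector $\kappa_\Phi$ is obtained from $p$ by adding, on each component, the weighted average of $\kappa-p$ over that component.

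Let a facet $\Phi'$ of $\Phi$ be defined by $p_j-p_i\le d$. Then $i$ and $j$ lie in different components $T$ and $T'$. Take $p\in\Phi'$. To show that $\kappa_\Phi$ satisfies this inequality, it is enough to prove that
\begin{equation}\label{eq:wall}
p_l-p_k\ge\kappa_l-\kappa_k\qquad\text{for all }k\in T,\ l\in T'.
\end{equation}
Moving from $p$ into the relative interior of $\Phi$ strictly lowers $p_j-p_i$, and it lowers $p_l-p_k$ by the same amount. Hence $p_l-p_k>-\delta_{kl}$. Moreover, $k$ and $l$ are joined by a path of edges that are tight at $p$, so $p_l-p_k$ is an integer multiple of $d$.

In case (a), this gives $p_l-p_k\ge0$. In case (b), the multiple is even if $k$ and $l$ are on the same side and odd otherwise. This gives $p_l-p_k\ge0$ and $p_l-p_k\ge d$, respectively. In all cases \eqref{eq:wall} holds, and Proposition~\ref{prop:projection} shows that $\psi$ is convex.

\medskip
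\noindent\emph{Necessity.}
Suppose that $\psi$ is convex for all weights. This property passes to every subset $V'$ of the nodes, with the same distances. To see this, let the weights outside $V'$ tend to zero. The coordinates of $\Pi u$ stay between $\min_iu_i$ and $\max_iu_i$. Every price vector that is feasible on $V'$ extends to a point of $K$, by setting $p_j=\min_{i\in V'}(p_i+\delta_{ij})$. So the restriction of $\Pi u$ tends to the projection for $V'$, and $\psi$ tends pointwise to the corresponding function for $V'$. Limits of convex functions are convex.

Taking $\Phi=K$ gives $|\kappa_i-\kappa_j|\le\delta_{ij}$, which settles the case of two nodes. Next take three nodes $i,j,k$ with $\delta_{ik}<\delta_{ij}+\delta_{jk}$. In their subnetwork, each of the equations $p_k-p_i=\pm\delta_{ik}$ defines a facet $\Phi$. As $w_k/w_i\to\infty$, the coordinates $(p_i,p_j,p_k)$ of $\kappa_\Phi$ tend to $(\kappa_k\mp\delta_{ik},\kappa_j,\kappa_k)$. The constraint $|p_j-p_i|\le\delta_{ij}$ then gives
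\begin{equation}\label{eq:three}
\delta_{ij}\ge\delta_{ik}+|\kappa_j-\kappa_k| .
\end{equation}
If all triangle inequalities in a triple are strict, \eqref{eq:three} applies to every ordering. The triple is then equilateral with equal loads. If one node lies on a shortest path between the other two, apply \eqref{eq:three} twice with that node as $i$. It is then equidistant from the other two, and these two have equal loads.

Let $d$ be the smallest distance in the network. Considering triples that contain a closest pair shows that every node has another node at distance $d$. Applying the same argument to that pair shows that all distances are $d$ or $2d$. No triple has distances $(d,2d,2d)$, so being at distance $0$ or $2d$ is an equivalence relation. It has at least two classes, and loads are constant on each class. With exactly two classes, we obtain (b). With three or more, equilateral triples force all loads to be equal, and we obtain (a) unless some class has two nodes.

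To exclude this last possibility, take $k,l$ in one class and $i,j$ in two other classes, and normalize the loads to zero. In this four-node subnetwork, the equations $p_k-p_i=d$ and $p_j-p_l=d$ define the affine hull of a face $\Phi$. Indeed, all other constraints are slack at $(p_k,p_i,p_j,p_l)=(0,-d,-d/2,-3d/2)$. With $w_k=w_l=2$ and $w_i=w_j=1$, the vector $\kappa_\Phi$ has $p_i=-2d/3$ and $p_j=2d/3$. This violates $p_j-p_i\le d$, contrary to Proposition~\ref{prop:projection}. \hfill$\square$

\end{document}
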